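\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\title{Extremal least eigenvalue of nonbipartite graphs with prescribed maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected nonbipartite graph of order $n$ with maximum degree $\Delta$ and least
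eigenvalue $\lambda_n(G)$. Alon and Sudakov [Combin. Probab. Comput. 9 (2000) 1--12] bounded
$\Delta+\lambda_n(G)$ away from zero. In this paper we find the asymptotically best possible bound in
terms of $n$ and $\Delta$. We prove that
\[
\Delta+\lambda_n(G)>\frac{(\Delta-2)\pi^2}{(n+6\Delta)^2}
\]
for all $\Delta\geq3$ and all $n$, and that path-like graphs match this bound asymptotically whenever
$\Delta=o(n)$. The same argument determines, for every fixed $\Delta\geq 3$, the asymptotic behavior of the
maximum spectral radius of nonregular bipartite graphs and of the minimum spectral gap of regular
bipartite graphs, both previously known for $\Delta=3$. We also solve the two-sided version of the
Aldous--Fill problem. If the relaxation time is defined through the absolute spectral gap, then its
maximum over connected nonbipartite regular graphs is $(3+o(1))n^2/\pi^2$ for even $n$ and
$(2+o(1))n^2/\pi^2$ for odd $n$.
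\par\vspace{2mm}
\noindent{\bfseries Keywords:} Least eigenvalue; Bipartite graph; Maximum degree; Relaxation time.
\par\vspace{1mm}
\noindent{\bfseries AMS Classification:} 05C35; 05C50; 05C81.
\end{abstract}

\section{Introduction}\label{sec:intro}

Whether a graph is bipartite can be read from its spectrum. Let
$\lambda_1(G)\geq\cdots\geq\lambda_n(G)$ be the eigenvalues of the adjacency matrix $A(G)$ of a connected
graph $G$ with maximum degree $\Delta$. Then $\lambda_n(G)\geq-\Delta$, and equality holds exactly when $G$
is regular and bipartite. For a regular graph, $\Delta+\lambda_n(G)$ therefore measures the distance from
being bipartite. It also controls how quickly the simple random walk forgets the parity of its number of
steps. This leads one to ask for the least value of $\Delta+\lambda_n(G)$ on nonbipartite graphs.

In 2000, Alon and Sudakov \cite{AS} proved that a connected nonbipartite graph of order $n$ and diameter
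$D$ satisfies
\[
\Delta+\lambda_n(G)\geq\frac{1}{n(D+1)}.
\]
Later improvements came through the spectral radius. Indeed, $-\lambda_n(G)$ is at most the spectral radius
of a bipartite subgraph of $G$, and no component of this subgraph is $\Delta$-regular. So lower bounds on
$\Delta-\lambda_1$ for nonregular graphs, such as those of Cioab\u a, Gregory and Nikiforov \cite{CGN} and
Cioab\u a \cite{Cioaba}, carry over to the least eigenvalue. L.~Liu \cite{Liu} constructed nonregular chains
of cliques with
\begin{equation}\label{eq:Liu}
\Delta-\lambda_1=(1+o(1))\frac{(\Delta-1)\pi^2}{4n^2}\quad(\Delta\text{ odd}),\qquad
\Delta-\lambda_1=(1+o(1))\frac{(\Delta-2)\pi^2}{2n^2}\quad(\Delta\text{ even}).
\end{equation}
He proved that these values are optimal for $\Delta\in\{3,4\}$ and conjectured the same for every fixed
$\Delta\geq3$. Zhu \cite{Zhu} recently confirmed the conjecture; see also Fan, Kang and Chen \cite{FKC}. The
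values in \eqref{eq:Liu} are thus asymptotic lower bounds on $\Delta+\lambda_n(G)$, and for $\Delta\geq4$ they
are the best we know of. Chains of cliques are far from bipartite, however, and they give no matching
upper bound.

Let $\beta(n,\Delta)$ be the minimum of $\Delta+\lambda_n(G)$ over all connected nonbipartite graphs of order
$n$ with maximum degree $\Delta$. The extremal question behind the Alon--Sudakov inequality is the following.

\begin{problem}\label{prob:least}
For each fixed $\Delta$, find the leading term of $\beta(n,\Delta)$ as $n\to\infty$.
\end{problem}

\begin{remark}
For $\Delta=2$ the only candidate is an odd cycle, so $\beta(n,2)=2-2\cos(\pi/n)\sim\pi^2/n^2$ for odd $n$.
We assume $\Delta\geq3$ from now on.
\end{remark}

Two related questions concern bipartite graphs. Let $\beta'(n,\Delta)$ be the minimum of
$\Delta-\lambda_1(G)$ over connected nonregular bipartite graphs of order $n$ with maximum degree $\Delta$. For
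even $n$, let $\gamma(n,\Delta)$ be the minimum of $\Delta-\lambda_2(G)$ over connected $\Delta$-regular bipartite
graphs of order $n$. Xue, R.~Liu, Guo and Shu \cite{XLGS} proved that $\beta'(n,3)\sim\pi^2/n^2$, which also
gives the right lower bound on $\beta(n,3)$. They treated $\Delta\geq\lfloor n/2\rfloor$ as well, and gave a
general bound for other degrees. R.~Liu and Xue \cite{LX} proved that $\gamma(n,3)\sim4\pi^2/n^2$. To our
knowledge, none of the three leading terms was known for any fixed $\Delta\geq4$.

\begin{problem}\label{prob:bip}
For each fixed $\Delta\geq4$, find the leading terms of $\beta'(n,\Delta)$ and $\gamma(n,\Delta)$.
\end{problem}

A further question comes from random walks. Aldous and Fill \cite{AF} conjectured that the maximum of
$\Delta/(\Delta-\lambda_2)$ over connected regular graphs of order $n$ is asymptotically $3n^2/(2\pi^2)$. This was
proved for cubic graphs in \cite{AGI}, and in general by Zhu \cite{Zhu} and by Abdi and Ghorbani \cite{AG}.
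For odd $n$ the constant drops to $1/\pi^2$ \cite{Zhu}. These results describe the walk in continuous time.
The convergence of the walk in discrete time depends on both ends of the spectrum, and its relaxation time
\cite[Section~12.2]{LP} is
\[
\trel(G)=\frac{\Delta}{\Delta-\lambda_*(G)},\qquad \lambda_*(G)=\max\{|\lambda_2(G)|,|\lambda_n(G)|\}.
\]

\begin{problem}\label{prob:rel}
Find the leading term of the maximum of $\trel(G)$ over all connected nonbipartite regular graphs of order $n$.
\end{problem}

In this paper we solve the three problems. We show in Theorem~\ref{thm:main} and
Corollary~\ref{cor:limit} that, for every $\Delta\geq3$,
\[
\beta(n,\Delta)\sim\beta'(n,\Delta)\sim\frac{(\Delta-2)\pi^2}{n^2},\qquad
\gamma(n,\Delta)\sim\frac{4(\Delta-2)\pi^2}{n^2}.
\]
The error terms are explicit, and the formulas remain valid as long as $\Delta=o(n)$. In contrast with
\eqref{eq:Liu}, the parity of $\Delta$ plays no role. The lower bound on $\beta(n,\Delta)$ improves by a factor
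$2$ for even $\Delta$ and by a factor $4(\Delta-2)/(\Delta-1)$ for odd $\Delta$. In Theorem~\ref{thm:rel} we show
that the answer to Problem~\ref{prob:rel} is twice the answer to the Aldous--Fill problem, for both parities
of $n$.

Our starting point is the approach of \cite{Liu}. There, $\Delta-\lambda_1$ is written as an energy, the
vertices are ordered by the eigenvector, the narrowest cuts allowed by the degrees lead to a path-like
graph, and the eigenvalue is compared with that of a path. Bounding eigenvalues through the cuts of such an
ordering goes back to Fiedler \cite{Fiedler}. We apply these ideas to $A(G)^2$, that is, to the hypergraph of
neighborhoods, where a congruence modulo $\Delta$ restricts every cut. The new ingredient is an explicit
weighting of the cuts. It takes the place of the local switchings in \cite{Liu} and handles all degrees at
once. Our proofs do not rely on the results quoted above.

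The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:cuts}
studies the cuts of a regular hypergraph and constructs the weighting. The lower bounds are derived in
Section~\ref{sec:lower}. In Section~\ref{sec:upper} we build the matching graphs and solve
Problems~\ref{prob:least} and~\ref{prob:bip}. Section~\ref{sec:rel} solves Problem~\ref{prob:rel}, and
Section~\ref{sec:conclusion} lists some questions that remain.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $d(v)$ and $N(v)$ for the degree and the neighborhood of a vertex
$v$. For integers $i,j$ we put $[i,j]=\{i,i+1,\ldots,j\}$, and for a real number $x$ we put
$x_+=\max\{x,0\}$. If $G$ has maximum degree at most $\Delta$, then by the Rayleigh principle every vector
$\bm y$ satisfies
\begin{equation}\label{eq:rayleigh}
(\Delta-\lambda_1(G))\|\bm y\|^2\leq\sum_{v\in V(G)}(\Delta-d(v))y_v^2+\sum_{uv\in E(G)}(y_u-y_v)^2.
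\end{equation}
The following classical observation lets us work inside a regular graph.

\begin{lemma}\label{lem:embed}
A connected graph $G$ with maximum degree at most $\Delta$ is an induced subgraph of a connected
$\Delta$-regular graph $\widehat G$, which is bipartite if and only if $G$ is. If $G$ is bipartite, has an edge
and is not $\Delta$-regular, then each side of $G$ is a proper subset of a side of $\widehat G$.
\end{lemma}

\begin{proof}
If $G$ is not $\Delta$-regular, take two copies of $G$ and join each vertex of degree less than $\Delta$ to its
twin. This preserves connectedness and bipartiteness, enlarges both sides in the bipartite case, and
raises the minimum degree. Repeat until the graph is $\Delta$-regular.
\end{proof}

A \emph{$\Delta$-system} is a connected hypergraph $\cH$ in which every edge has $\Delta$ distinct vertices and
every vertex lies in $\Delta$ edges. Repeated edges are allowed. If $M$ is the vertex--edge incidence matrix,
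the \emph{Laplacian} of $\cH$ is $L=\Delta^2I-MM^{\T}$. Its off-diagonal entries are nonpositive, and
\begin{equation}\label{eq:energy}
\bm x^{\T}L\bm x=\Delta^2\|\bm x\|^2-\|M^{\T}\bm x\|^2=\sum_{e\in E(\cH)}\ \sum_{\{a,b\}\subseteq e}(x_a-x_b)^2.
\end{equation}
We need two examples. If $G$ is connected, $\Delta$-regular and nonbipartite, then the sets $N(v)$ form a
$\Delta$-system on $V(G)$. If $G$ is connected, $\Delta$-regular and bipartite with sides $X$ and $Y$, then the
sets $N(v)$ with $v\in Y$ form a $\Delta$-system on $X$. In both cases connectedness holds because any two
vertices of the system are joined by a walk of even length in $G$. In both cases
$\|M^{\T}\bm x\|=\|A(G)\bm x\|$, where in the second case $\bm x$ is extended by zero.

Suppose that the vertices of $\cH$ are labeled by $[1,\nu]$. For an integer $i$, the \emph{cut $i$} separates the
vertices $a\leq i$ from the vertices $a>i$. It is \emph{proper} if $1\leq i<\nu$. For an edge $e$ let
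\[
k_e(i)=|\{a\in e:a\leq i\}|,\qquad \ell_e(i)=\Delta-k_e(i).
\]
We say that $e$ \emph{crosses} the cut $i$ if both numbers are positive. For $i\leq j$ define
\[
W(i,j)=W(j,i)=\sum_{e\in E(\cH)}k_e(i)\,\ell_e(j),\qquad W_i=W(i,i).
\]
Thus $W(i,j)\geq0$, it is nonincreasing in $j$ for $j\geq i$, and it vanishes unless both cuts are proper.
If $\bm 1_i$ denotes the indicator vector of the vertices $a\leq i$, then \eqref{eq:energy} gives
\begin{equation}\label{eq:W}
\bm 1_i^{\T}L\,\bm 1_j=W(i,j).
\end{equation}

\section{General results on the cuts of a $\Delta$-system}\label{sec:cuts}

In this section $\cH$ is a $\Delta$-system with an arbitrary labeling of its vertices, and
\[
\kappa=2\Delta(\Delta-2).
\]
We freely translate the labels. Since the order of the labels can be reversed, every statement about the
right side of a cut has a mirror image on the left side.

\subsection{Every proper cut is crossed twice}

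Call a proper cut $i$ \emph{thin} if $W_i<4(\Delta-2)$.

\begin{lemma}\label{lem:thin}
Every proper cut $i$ has $W_i\geq2(\Delta-1)$. If it is thin, then $\Delta\geq4$ and exactly two edges cross it,
one with $k_e(i)=1$ and one with $k_e(i)=\Delta-1$.
\end{lemma}

\begin{proof}
The number $\sum_ek_e(i)$ is divisible by $\Delta$, because every vertex lies in $\Delta$ edges. An edge that does
not cross the cut has $k_e(i)\in\{0,\Delta\}$. So the sum of $k_e(i)$ over the crossing edges is divisible by
$\Delta$. As $\cH$ is connected, there is a crossing edge, and hence there are at least two. Each of them adds at
least $\Delta-1$ to $W_i$, and it adds at least $2(\Delta-2)$ unless $k_e(i)\in\{1,\Delta-1\}$. This proves the first
assertion and excludes thin cuts when $\Delta=3$.

Let $\Delta\geq4$. Four or more crossing edges give $W_i\geq4(\Delta-1)$. If there are three, then one of them has
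$k_e(i)\notin\{1,\Delta-1\}$, since $\pm1\pm1\pm1$ is not divisible by $\Delta$. Then $W_i\geq4\Delta-6$. If there are
two, then $W_i=2k(\Delta-k)$ for some $k\in[1,\Delta-1]$, which is less than $4(\Delta-2)$ only for
$k\in\{1,\Delta-1\}$.
\end{proof}

\subsection{The cuts near a thin cut are large}

Suppose that the cut $0$ is thin. Let $P$ be the crossing edge with one positive vertex, and let $Q$ be the
crossing edge with $\Delta-1$ positive vertices. Call an edge \emph{positive} if all its vertices are positive.
Every edge through a positive vertex is $P$, $Q$ or a positive edge. In particular, each positive vertex lies in
at least $\Delta-2$ positive edges, and there are at least $\Delta$ positive vertices.

\begin{lemma}\label{lem:apart}
Any two thin cuts are at distance at least $\Delta$.
\end{lemma}

\begin{proof}
Suppose that $0$ and $s$ are thin, where $0<s<\Delta$. Each vertex of $[1,s]$ lies in at least $\Delta-2\geq2$
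positive edges. These edges have $\Delta>s$ vertices, so they cross the cut $s$. Only two edges cross that cut.
Hence both are positive and contain $[1,s]$, and both have $k_e(s)=s$. This contradicts Lemma~\ref{lem:thin}.
\end{proof}

\begin{lemma}\label{lem:near}
Suppose that the cut $0$ is thin, and let $1\leq j\leq\Delta-1$. Then
\[
W(0,j)\geq\Delta-1-j,\qquad W(1,j)\geq\Delta(\Delta-j)-2,\qquad W(j,\Delta-1)\geq\Delta j-2.
\]
\end{lemma}

\begin{proof}
The edge $Q$ alone gives the first inequality.

For the second, each positive edge through the vertex $1$ adds at least $\Delta-j$ to $W(1,j)$. If $1\in Q$, there
are at least $\Delta-2$ such edges, and $Q$ adds at least $2(\Delta-1-j)$. If $1\notin Q$, there are at least
$\Delta-1$ such edges, and $Q$ adds at least $\Delta-j$. The inequality follows in both cases.

For the third, let $m_e=|e\cap[1,j]|$. Then $\sum_em_e=\Delta j$, $m_P\leq1$ and $m_Q\leq j$. Every positive edge has
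$\ell_e(\Delta-1)\geq1$, so it adds at least $m_e$ to $W(j,\Delta-1)$. If $Q$ has a vertex beyond $\Delta-1$, then $Q$
adds at least $m_Q+1\geq m_Q+m_P$. If $P$ has a vertex beyond $\Delta-1$, then $m_P=0$ and $P$ adds
$\Delta-1\geq m_Q$. In these two cases $W(j,\Delta-1)\geq\Delta j$.

In the remaining case $Q$ contains $[1,\Delta-1]$, and some vertex of this interval also lies in $P$. That vertex
lies in only $\Delta-2$ positive edges, so at most $\Delta-2$ positive edges contain $[1,\Delta-1]$. Every other
positive edge has $\ell_e(\Delta-1)\geq2$. The sum of $m_e$ over the positive edges is at least $\Delta j-j-1$.
Therefore
\[
W(j,\Delta-1)\geq2(\Delta j-j-1)-(\Delta-2)j=\Delta j-2.\qedhere
\]
\end{proof}

The first two inequalities of Lemma~\ref{lem:near} combine to give
\begin{equation}\label{eq:base}
(\Delta-2)W(0,j)+W(1,j)\geq\kappa+\Delta-2(\Delta-1)j,\qquad 1\leq j\leq\Delta-1.
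\end{equation}

\subsection{A weighting of the cuts}

The next proposition is the main step of the paper. Away from the thin cuts, unit weights will suffice. Near a
thin cut we redistribute the weights and keep their average equal to one.

\begin{proposition}\label{prop:weights}
There are numbers $u_j\geq0$, $j\in\mathbb Z$, with the following properties.
\begin{enumerate}
\item[$(1)$] The sum of $u_j$ over any $s$ consecutive integers is at most $s+\Delta-3$.
\item[$(2)$] For every proper cut $i$,
\[
\sum_{j:\,|j-i|<\Delta}u_jW(i,j)\geq\kappa.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We divide the proof into three steps.

\medskip
{\bfseries A.} \emph{Definition of the weights.} If there is no thin cut, let $u_j=1$ for all $j$. Otherwise
$\Delta\geq4$, and we give weight $\Delta-2$ to every thin cut. Consider two consecutive thin cuts, say $0$ and
$q=\Delta+t$. By Lemma~\ref{lem:apart} we have $t\geq0$.

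If $t\leq\Delta-2$, call the interval between them \emph{short}. Put weight $1$ on each of $1$ and $q-1$, and add
weight $t/2$ to each of $t+1$ and $\Delta-1$. All other integers of $[1,q-1]$ get weight $0$.

If $t\geq\Delta-1$, call the interval \emph{long}, and put
\begin{gather*}
u_1=1,\qquad u_2=\cdots=u_{\Delta-2}=0,\qquad u_{\Delta-1}=\frac{\Delta-1}{2},\\
u_j=1\quad(\Delta\leq j\leq q-\Delta),\qquad u_{q-j}=u_j.
\end{gather*}
The two unbounded intervals, before the first thin cut and after the last one, are treated as long intervals
with only one end. In every bounded interval the weights are symmetric under $j\mapsto q-j$, and
\begin{equation}\label{eq:total}
u_1+\cdots+u_{q-1}=q-\Delta+2.
\end{equation}

\medskip
{\bfseries B.} \emph{Proof of $(1)$.} We may assume that there is a thin cut. Let $h=(\Delta-3)/2$. By
\eqref{eq:total} there is a function $V$ on $\mathbb Z$ with $V(j)-V(j-1)=u_j-1$ that takes the value $h$ at every
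thin cut. It suffices to show that $|V|\leq h$.

Consider the interval that starts at the thin cut $0$. We have $V(0)=V(1)=h$. If the interval is bounded, then
symmetry and \eqref{eq:total} give $V(q-1-j)=-V(j)$ for $0\leq j\leq q-1$. In a long interval, $V$ decreases to
$V(\Delta-2)=-h$ and vanishes on $[\Delta-1,q-\Delta]$. In a short interval with $t=0$, it decreases to
$V(\Delta-2)=-h$. In a short interval with $t\geq1$, it decreases to $V(t)=h-t+1\geq-h$. If moreover $t<\Delta-2$,
it then decreases from $V(t+1)=h-t/2\geq0$ to $V(\Delta-2)=-V(t+1)$. The remaining values follow by reflection, as
do those before the first thin cut. This proves $(1)$.

\medskip
{\bfseries C.} \emph{Proof of $(2)$.} Denote the sum in $(2)$ by $S_i$. All its terms are nonnegative, so we may
discard any of them. We distinguish four cases.

\smallskip
\noindent{\bfseries Case 1.} The cut $i$ is thin, say $i=0$. Then $W_0=2(\Delta-1)$ and $u_{\pm1}\geq1$. By
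Lemma~\ref{lem:near} and its mirror image,
\[
S_0\geq(\Delta-2)\cdot2(\Delta-1)+2(\Delta-2)=\kappa.
\]

\smallskip
\noindent{\bfseries Case 2.} The cut $i$ lies in a short interval from $0$ to $q=\Delta+t$. By symmetry we may
assume that $i\leq\Delta-1$.

Suppose first that $i\leq t$. Then $W(i,t+1)\geq W(i,\Delta-1)\geq\Delta i-2$. Together with \eqref{eq:base}, this gives
\[
S_i\geq\kappa+\Delta-2(\Delta-1)i+t(\Delta i-2).
\]
If $t=1$, then $i=1$ and the right side equals $\kappa$. If $t\geq2$, it is at least $\kappa+\Delta+2i-4\geq\kappa$.

Suppose next that $t+1\leq i\leq\Delta-1$. Then also $q-i\leq\Delta-1$, so \eqref{eq:base} and Lemma~\ref{lem:near}
apply from both ends of the interval. The weights $\Delta-2$ at $0$ and $q$ and the weights $1$ at $1$ and $q-1$
contribute at least
\[
2\kappa+2\Delta-2(\Delta-1)q=\kappa-2(\Delta-1)t.
\]
The two weights $t/2$ contribute at least
\[
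\frac t2\big((\Delta i-2)+(\Delta(q-i)-2)\big)=\frac t2(\Delta q-4)\geq2(\Delta-1)t,
\]
since $q\geq4$. Hence $S_i\geq\kappa$.

\smallskip
\noindent{\bfseries Case 3.} The cut $i$ lies in a long interval, at distance less than $\Delta$ from one of its
ends. We may assume that this end is $0$ and that $1\leq i\leq\Delta-1$. By \eqref{eq:base} and
Lemma~\ref{lem:near},
\[
S_i\geq\kappa+\Delta-2(\Delta-1)i+\frac{\Delta-1}{2}(\Delta i-2)
=\kappa+1+\frac{(\Delta-1)(\Delta-4)}{2}\,i>\kappa.
\]

\smallskip
\noindent{\bfseries Case 4.} The cut $i$ is at distance at least $\Delta$ from every thin cut. Fix an edge $e$ that
crosses it, and write $k=k_e(i)$ and $\ell=\ell_e(i)$. The vertices of $e$ are distinct, so the contribution of $e$
to $W(i,j)$ is at least
\[
T(j)=\begin{cases}\ell\,(k-(i-j))_+,& j\leq i,\\ k\,(\ell-(j-i))_+,& j\geq i.\end{cases}
\]
This function vanishes for $|j-i|\geq\Delta-1$, and
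\[
\sum_{j\in\mathbb Z}T(j)=\ell\,\frac{k(k+1)}2+k\,\frac{\ell(\ell-1)}2=\frac{\Delta}{2}\,k\ell.
\]
We claim that $\sum_ju_jT(j)\geq\sum_jT(j)$. On the support of $T$, the weights differ from $1$ only within distance
$\Delta-1$ of the nearest thin cut on either side of $i$. Say that the nearest thin cut on the left is $0$, so that
$i\geq\Delta$. Then $T(j)=0$ for $j\leq1$, and $T$ is convex on $[1,\Delta-1]$. Hence
\[
\sum_{j=1}^{\Delta-1}T(j)\leq\frac{\Delta-1}{2}\big(T(1)+T(\Delta-1)\big)=u_{\Delta-1}T(\Delta-1).
\]
The right side of $i$ is treated in the same way, and the claim follows. Summing over the crossing edges, and
using that $i$ is not thin, we obtain
\[
S_i\geq\frac\Delta2\,W_i\geq\frac\Delta2\cdot4(\Delta-2)=\kappa.
\]
This finishes the proof of the proposition.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Vectors with small support have large energy}

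We now convert the weighting into an inequality of Faber--Krahn type. The comparison is made with a sine
function, as for a path.

\begin{theorem}\label{thm:FK}
Let $\cH$ be a $\Delta$-system on $\nu$ vertices with Laplacian $L$, where $\Delta\geq3$. If $\bm y$ is a nonzero vector
with $N<\nu$ nonzero entries, then
\[
\bm y^{\T}L\bm y>\frac{\Delta(\Delta-2)\pi^2}{2(N+3\Delta)^2}\,\|\bm y\|^2.
\]
\end{theorem}

\begin{proof}
Let $\mu\geq0$ be the least eigenvalue of the principal submatrix of $L$ indexed by the support of $\bm y$. It
suffices to bound $\mu$ from below. The off-diagonal entries of $L$ are nonpositive, so $\mu$ has a nonnegative
eigenvector. Extend it by zero to a vector $\bm x$ on $V(\cH)$. Then $(L\bm x)_a\leq\mu x_a$ for every vertex $a$:
equality holds on the support of $\bm y$, and elsewhere $(L\bm x)_a\leq0$.

Label the vertices so that $x_1\geq\cdots\geq x_\nu$. Then $x_a=0$ for $a>N$. Put $g_i=x_i-x_{i+1}\geq0$ for
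$1\leq i\leq N$, so that $\bm x=\sum_{i=1}^Ng_i\bm 1_i$. By \eqref{eq:W}, for every $j\geq1$,
\begin{equation}\label{eq:flux}
\sum_{i=1}^Ng_iW(i,j)=\bm 1_j^{\T}L\bm x\leq\mu\sum_{a\leq j}x_a.
\end{equation}

Let $u_j$ be the weights of Proposition~\ref{prop:weights}, and set
\[
b=N+\Delta-1,\qquad K=N+3\Delta-5,\qquad\theta=\frac{\pi}{2K+1},\qquad w_j=\sin\big((j+\Delta-1)\theta\big).
\]
The sequence $w_j$ is positive and increasing for $1\leq j\leq b+\Delta-3$. Multiply \eqref{eq:flux} by $u_jw_j$ and sum
over $1\leq j\leq b$. If $i\in[1,N]$, $j\geq1$ and $|j-i|<\Delta$, then $j\leq b$ and $w_j\geq\sin(i\theta)$. Also, the cuts
$1,\ldots,N$ are proper, and $W(i,j)=0$ for $j\leq0$. Hence Proposition~\ref{prop:weights}\,(2) gives
\begin{equation}\label{eq:compare}
\kappa\sum_{i=1}^Ng_i\sin(i\theta)\leq\mu\sum_{a=1}^Nx_a\sum_{j=a}^bu_jw_j.
\end{equation}

We estimate the two sides in turn. Summation by parts yields
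\begin{equation}\label{eq:left}
\sum_{i=1}^Ng_i\sin(i\theta)=2\sin\frac\theta2\,\sum_{a=1}^Nx_a\cos\Big(\big(a-\tfrac12\big)\theta\Big).
\end{equation}
On $[a,b]$ the increasing sequence $w_j$ is a nonnegative combination of indicators of intervals ending at $b$,
with coefficients summing to $w_b$. By Proposition~\ref{prop:weights}\,(1),
\begin{equation}\label{eq:right}
\sum_{j=a}^bu_jw_j\leq\sum_{j=a}^bw_j+(\Delta-3)w_b\leq\sum_{j=a}^{b+\Delta-3}w_j
\leq\sum_{m=a}^K\sin(m\theta)=\frac{\cos\big((a-\frac12)\theta\big)}{2\sin(\theta/2)}.
\end{equation}
The last equality uses $(K+\frac12)\theta=\pi/2$. The sum on the right of \eqref{eq:left} is positive, so
\eqref{eq:compare}--\eqref{eq:right} imply $\mu\geq4\kappa\sin^2(\theta/2)$.

Finally, $\sin(\pi/z)\geq\pi/z-\pi^3/(6z^3)\geq\pi/(z+2)$ for $z\geq2$. Taking $z=4K+2$, we get
\[
\mu\geq\frac{\kappa\pi^2}{4(K+1)^2}>\frac{\Delta(\Delta-2)\pi^2}{2(N+3\Delta)^2}.\qedhere
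\]
\end{proof}

\subsection{Bounding the eigenvalues of graphs}

\begin{theorem}\label{thm:lower}
Let $\Delta\geq3$, and let $G$ be a connected graph of order $n\geq2$ with maximum degree at most $\Delta$.
\begin{enumerate}
\item[$(1)$] If $G$ is nonbipartite, then
\[
\Delta+\lambda_n(G)\geq\Delta-\lambda_*(G)>\frac{(\Delta-2)\pi^2}{(n+6\Delta)^2}.
\]
\item[$(2)$] If $G$ is bipartite and not $\Delta$-regular, then
\[
\Delta-\lambda_1(G)>\frac{(\Delta-2)\pi^2}{(n+6\Delta)^2}.
\]
\item[$(3)$] If $G$ is bipartite and $\Delta$-regular, then
\[
\Delta-\lambda_2(G)>\frac{4(\Delta-2)\pi^2}{(n+12\Delta)^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A=A(G)$, let $\widehat G$ be given by Lemma~\ref{lem:embed}, and let $\widehat A=A(\widehat G)$. We extend vectors on
$V(G)$ by zero. Since $G$ is an induced subgraph of $\widehat G$, we have $\|\widehat A\bm y\|\geq\|A\bm y\|$.

Suppose that $\bm y\neq\bm 0$ has at most $N$ nonzero entries and that $\|A\bm y\|\geq\lambda\|\bm y\|$, where
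$0\leq\lambda\leq\Delta$. Suppose also that its support is a proper subset of the vertex set of one of the
$\Delta$-systems attached to $\widehat G$ in Section~\ref{sec:prelim}. By \eqref{eq:energy},
$\bm y^{\T}L\bm y\leq(\Delta^2-\lambda^2)\|\bm y\|^2$. Theorem~\ref{thm:FK} then gives
\begin{equation}\label{eq:general}
\Delta-\lambda\geq\frac{\Delta^2-\lambda^2}{2\Delta}>\frac{(\Delta-2)\pi^2}{(2N+6\Delta)^2}.
\end{equation}
It remains to find a suitable $\bm y$ in each case.

For $(1)$, let $\lambda=\lambda_*(G)$. Choose an eigenvector $\bm z$ of $A$, orthogonal to the Perron vector, with
$A^2\bm z=\lambda^2\bm z$. It has entries of both signs, and we may assume that at most $n/2$ of them are positive.
Let $\bm y=\bm z_+$. The matrix $A^2$ is nonnegative, so
\begin{equation}\label{eq:positive}
\|A\bm y\|^2=\bm y^{\T}A^2\bm y\geq\bm y^{\T}A^2\bm z=\lambda^2\|\bm y\|^2.
\end{equation}
Now apply \eqref{eq:general} with $N=n/2$.

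For $(2)$, let $\bm y$ be the restriction of the Perron vector to a smaller side of $G$. Then
$\|A\bm y\|=\lambda_1(G)\|\bm y\|$. By Lemma~\ref{lem:embed}, the support of $\bm y$ is a proper subset of a side of
$\widehat G$. Apply \eqref{eq:general} with $N=n/2$.

For $(3)$, both sides of $G$ have $n/2$ vertices and $\lambda=\lambda_2(G)\geq0$. The restriction of $A^2$ to one side
has second largest eigenvalue $\lambda^2$, with an eigenvector $\bm z$ whose entries sum to zero. We may assume that
at most $n/4$ entries of $\bm z$ are positive. Then $\bm y=\bm z_+$ satisfies \eqref{eq:positive}, and we apply
\eqref{eq:general} with $N=n/4$.
\end{proof}

\section{Solution of Problems \ref{prob:least} and \ref{prob:bip}}\label{sec:upper}

\subsection{A path-like bipartite graph}

For $i\geq1$, let $B_i$ be a copy of $K_{\Delta,\Delta}$ with two vertices $a_i,a_i'$ chosen on one side and two vertices
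$b_i,b_i'$ on the other, from which the edges $a_ib_i'$ and $a_i'b_i$ are deleted. The other $2(\Delta-2)$ vertices of
$B_i$ are called \emph{inner}. Let $B_0$ be a copy of $K_{\Delta,\Delta}$ with one edge $a_0'b_0'$ deleted. Define
$C_k$ as the disjoint union of $B_0,B_1,\ldots,B_k$ together with the edges
\[
a_{i-1}'b_i\quad\text{and}\quad b_{i-1}'a_i,\qquad 1\leq i\leq k.
\]
Then $C_k$ is a connected bipartite graph of order $|C_k|=2\Delta(k+1)$. The adjacent vertices $a_k'$ and $b_k'$ have
degree $\Delta-1$, and all other vertices have degree $\Delta$. The test vector below is modeled on the one used for
chains of cliques in \cite{Liu}.

\begin{lemma}\label{lem:chain}
For $\Delta\geq3$ and $k\geq2$,
\[
\Delta-\lambda_1(C_k)\leq\frac{(\Delta-2)\pi^2}{(|C_k|-4\Delta)^2}.
\]
\end{lemma}

\begin{proof}
Let $\theta=\pi/(2k-2)$ and $z_i=\cos((i-1)\theta)$ for $1\leq i\leq k$, and put $\delta_i=z_i-z_{i+1}$. Define $\bm y$ to be
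$1$ on $B_0\cup\{a_1,b_1\}$, to be $z_i$ on the inner vertices of $B_i$, and to be $0$ on $a_k'$ and $b_k'$. For
$1\leq i<k$ set
\[
y_{a_i'}=y_{b_i'}=z_i-\frac{\delta_i}{\Delta},\qquad y_{a_{i+1}}=y_{b_{i+1}}=z_{i+1}+\frac{\delta_i}{\Delta}.
\]
The vector vanishes at the two vertices of degree $\Delta-1$. Between the inner vertices of $B_i$ and those of
$B_{i+1}$ there are $4(\Delta-2)$ edges with difference $\delta_i/\Delta$ and two edges with difference
$(\Delta-2)\delta_i/\Delta$. All other edges have difference zero. Hence
\[
\sum_{uv\in E(C_k)}(y_u-y_v)^2=\frac{2(\Delta-2)}{\Delta}\sum_{i=1}^{k-1}\delta_i^2
=\frac{2(\Delta-2)}{\Delta}\cdot2(k-1)\sin^2\frac\theta2\leq\frac{(\Delta-2)(k-1)\theta^2}{\Delta}.
\]
For $0\leq i<k$, every entry of $\bm y$ on $B_i$ is at least $z_{i+1}$. Thus
$\|\bm y\|^2\geq2\Delta\sum_{i=1}^kz_i^2=\Delta k$. By \eqref{eq:rayleigh},
\[
\Delta-\lambda_1(C_k)\leq\frac{(\Delta-2)\theta^2}{\Delta^2}=\frac{(\Delta-2)\pi^2}{(2\Delta(k-1))^2},
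\]
and $2\Delta(k-1)=|C_k|-4\Delta$.
\end{proof}

\subsection{Asymptotic behavior of $\beta$, $\beta'$ and $\gamma$}

\begin{theorem}\label{thm:main}
Let $\Delta\geq3$. If $n\geq9\Delta$, then
\[
\frac{(\Delta-2)\pi^2}{(n+6\Delta)^2}<\beta(n,\Delta),\ \beta'(n,\Delta)\leq\frac{(\Delta-2)\pi^2}{(n-7\Delta)^2}.
\]
When $n\Delta$ is even, the upper bound on $\beta(n,\Delta)$ is witnessed by a regular graph. If $n\geq18\Delta$ is even, then
\[
\frac{4(\Delta-2)\pi^2}{(n+12\Delta)^2}<\gamma(n,\Delta)\leq\frac{4(\Delta-2)\pi^2}{(n-14\Delta)^2}.
\]
\end{theorem}

\begin{proof}
The lower bounds are contained in Theorem~\ref{thm:lower}. For the first two upper bounds, write $n=|C_k|+r$ with
$\Delta+1\leq r\leq3\Delta$. Then $k\geq2$ and $|C_k|-4\Delta\geq n-7\Delta$. If a graph $G$ of order $n$ contains $C_k$ as an
induced subgraph, then eigenvalue interlacing gives
\[
\lambda_1(G)\geq\lambda_1(C_k),\qquad\lambda_n(G)\leq-\lambda_1(C_k).
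\]
By Lemma~\ref{lem:chain}, it suffices to find such a graph in each class.

Attaching a pendant path with $r$ vertices at $a_k'$ gives a connected nonregular bipartite graph with maximum degree
$\Delta$. Joining the last vertex of this path to the vertex two steps before it gives a nonbipartite one.

Suppose that $n\Delta$ is even, so that $r\Delta$ is even. There is a connected $\Delta$-regular graph $F$ of order $r$ that
contains a triangle. For $\Delta\geq4$, take the circulant with differences $1,\ldots,\lfloor\Delta/2\rfloor$, together with
$r/2$ when $\Delta$ is odd. For $\Delta=3$, start from $K_4$ and repeatedly replace a vertex by a triangle. To
\emph{insert} $C_k$ in an edge $uv$ of $F$ means to delete $uv$ and to add a disjoint copy of $C_k$ with the edges $ua_k'$
and $vb_k'$. The resulting graph is connected and $\Delta$-regular. It is nonbipartite, because $uv$ has been replaced by
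the path $ua_k'b_k'v$ of odd length.

For $\gamma(n,\Delta)$, write $n=2|C_k|+r$ with $r$ even and $2\Delta\leq r<6\Delta$. Then $k\geq2$ and
$|C_k|-4\Delta\geq n/2-7\Delta$. Let $F$ be the bipartite graph on two copies of $\mathbb Z_{r/2}$ in which $i$ is joined to
$i,i+1,\ldots,i+\Delta-1$. Insert a copy of $C_k$ in each of two distinct edges of $F$. The resulting graph $G$ is connected,
bipartite and $\Delta$-regular, and it contains the disjoint union of two copies of $C_k$ as an induced subgraph. By
interlacing, $\lambda_2(G)\geq\lambda_1(C_k)$. Lemma~\ref{lem:chain} completes the proof.
\end{proof}

\begin{corollary}\label{cor:limit}
For each fixed $\Delta\geq3$, and more generally for $3\leq\Delta=o(n)$,
\[
\lim_{n\to\infty}\frac{n^2\beta(n,\Delta)}{\Delta-2}=\lim_{n\to\infty}\frac{n^2\beta'(n,\Delta)}{\Delta-2}=\pi^2,\qquad
\lim_{\substack{n\to\infty\\ n\text{ even}}}\frac{n^2\gamma(n,\Delta)}{\Delta-2}=4\pi^2.
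\]
\end{corollary}

\section{Solution of Problem \ref{prob:rel}}\label{sec:rel}

In Problem~\ref{prob:rel} the degree may be comparable with $n$, and then the term $6\Delta$ in Theorem~\ref{thm:lower}
matters. For large degrees a rougher argument is enough.

\begin{lemma}\label{lem:large}
If $G$ is a connected nonbipartite $\Delta$-regular graph of order $n$, where $\Delta\geq3$, then
\[
\trel(G)\leq\Big(\frac16+O\Big(\frac{\log\Delta}{\Delta}\Big)\Big)n^2,
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Consider the $\Delta$-system of neighborhoods of $G$, whose Laplacian is $L=\Delta^2I-A(G)^2$. Its second smallest
eigenvalue is $\mu=\Delta^2-\lambda_*(G)^2$, and $\trel(G)\leq2\Delta^2/\mu$. Let $\bm x$ be a unit eigenvector for $\mu$. Label
the vertices so that $x_1\geq\cdots\geq x_n$, and put $g_i=x_i-x_{i+1}$. By \eqref{eq:W},
$\mu=\sum_{i,j}g_ig_jW(i,j)\geq\sum_iW_ig_i^2$. The entries of $\bm x$ sum to zero, so
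$\bm x=\sum_ig_i(\bm 1_i-\frac in\bm 1_n)$. The vector in parentheses has squared norm $p(i)$, where $p(z)=z(n-z)/n$. The
triangle and Cauchy--Schwarz inequalities now give
\begin{equation}\label{eq:trace}
1\leq\Big(\sum_{i=1}^{n-1}g_i\sqrt{p(i)}\Big)^2\leq\mu\sum_{i=1}^{n-1}\frac{p(i)}{W_i}.
\end{equation}

Let $0\leq i<j\leq n$ with $s=j-i<\Delta$, and put $m_e=|e\cap[i+1,j]|\leq s$. A pair of vertices with exactly one member
in $[i+1,j]$ is separated by the cut $i$ or by the cut $j$. Since $\sum_em_e=\Delta s$, we get
\begin{equation}\label{eq:two}
W_i+W_j\geq\sum_em_e(\Delta-m_e)\geq\Delta s(\Delta-s).
\end{equation}
Call $i\in[0,n]$ \emph{small} if $W_i<\Delta(\Delta-1)/2$. The cuts $0$ and $n$ are small, and by \eqref{eq:two} any two small
cuts are at distance at least $\Delta$. The function $p$ is concave and vanishes at $0$ and $n$. So the trapezoid rule,
with the small cuts as nodes, shows that $\Delta\sum_{i\text{ small}}p(i)\leq\int_0^np=n^2/6$. By Lemma~\ref{lem:thin}, the
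small proper cuts contribute at most $n^2/(12\Delta(\Delta-1))$ to the last sum in \eqref{eq:trace}.

Split $[1,n-1]$ into at most $2n/\Delta$ runs of at most $\Delta$ consecutive integers. In each run choose a cut with the
least value of $W_i$. By \eqref{eq:two}, a cut $j$ of the run at distance $s\geq1$ from it has
$W_j\geq\Delta s(\Delta-s)/2$. Hence the sum of $1/W_j$ over the cuts of the run that are not small is at most
\[
\frac{2}{\Delta(\Delta-1)}+\sum_{s=1}^{\Delta-1}\frac{4}{\Delta s(\Delta-s)}=O\Big(\frac{\log\Delta}{\Delta^2}\Big).
\]
As $p\leq n/4$, we conclude that
\[
\frac1\mu\leq\frac{n^2}{12\Delta(\Delta-1)}+O\Big(\frac{n^2\log\Delta}{\Delta^3}\Big).
\]
Multiplying by $2\Delta^2$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:rel}
Let $\tau(n)$ be the maximum of $\trel(G)$ over all connected nonbipartite regular graphs of order $n$. Then
\[
\tau(n)=\begin{cases}(1+o(1))\,3n^2/\pi^2,& n\text{ is even},\\[1mm] (1+o(1))\,2n^2/\pi^2,& n\text{ is odd}.\end{cases}
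\]
\end{theorem}

\begin{proof}
Let $G$ be such a graph, of degree $\Delta$. If $\Delta=2$, then $n$ is odd and
$\trel(G)=1/(1-\cos(\pi/n))\sim2n^2/\pi^2$. Since $1/6<2/\pi^2$, Lemma~\ref{lem:large} provides an absolute constant $\Delta_0$
such that $\trel(G)<2n^2/\pi^2$ whenever $\Delta>\Delta_0$. For $3\leq\Delta\leq\Delta_0$, Theorem~\ref{thm:lower}\,(1) gives
\[
\trel(G)<\frac{\Delta}{\Delta-2}\cdot\frac{(n+6\Delta_0)^2}{\pi^2}.
\]
The ratio $\Delta/(\Delta-2)$ is $3$ for $\Delta=3$, which requires $n$ to be even, and it is at most $2$ for $\Delta\geq4$. This
proves the upper bounds. The regular graphs in Theorem~\ref{thm:main} give the lower bounds, with $\Delta=3$ for even $n$
and $\Delta=4$ for odd $n$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

We have determined $\beta(n,\Delta)$, $\beta'(n,\Delta)$ and $\gamma(n,\Delta)$ up to a factor $1+O(\Delta/n)$. Our method does not
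identify the extremal graphs themselves. The proof of Proposition~\ref{prop:weights} does suggest what they look like.
Thin cuts at distance exactly $\Delta$ occur in the chain $C_k$, and the weights $1,\Delta-2,1$ that we place around them are
proportional to the three steps of the test vector in Lemma~\ref{lem:chain}. By analogy with the structure theorems in
\cite{Liu,AG}, we propose the following.

\begin{conjecture}\label{conj:structure}
For each $\Delta\geq5$ there is a constant $c$ such that every graph attaining $\beta(n,\Delta)$ or $\beta'(n,\Delta)$ contains an
induced copy of some $C_k$ with its end block $B_0$ removed, and this copy misses at most $c$ vertices.
\end{conjecture}

We have left out $\Delta=4$ because a second chain competes in that case. It consists of independent sets of size two,
with consecutive sets completely joined. In its system of neighborhoods every other cut has $W_i=4(\Delta-2)$, and the
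estimate in Case~4 of Proposition~\ref{prop:weights} is an equality at those cuts. We do not know which of the two chains
is better in the second-order term.

Two further questions seem natural. The first is to find $\beta(n,\Delta)$ when $\Delta$ is proportional to $n$, where the chain
has a bounded number of blocks. The second is to extend Theorem~\ref{thm:FK} to hypergraphs whose degree differs from
their edge size. This would give the minimum spectral gap of biregular bipartite graphs. The congruence in
Lemma~\ref{lem:thin} then depends on the position of the cut.

\end{document}
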